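\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\im}{Im}
\newcommand{\RHom}{\mathbb{R}\mathrm{Hom}}
\newcommand{\Lten}{\otimes^{\mathbb L}}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\wh}{\widehat}

\title[Higher APR tilting: a short proof]{A short proof that higher APR tilting preserves $n$-representation infiniteness}
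\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mizuno and Yamaura proved that an $m$-APR tilt of an $n$-representation infinite algebra is $n$-representation infinite, and that the tilting module lifts to the $(n+1)$-preprojective algebra. We derive both theorems from one dimension shift, applied to two families of modules. The argument needs no induction on syzygies, no mutation theory and no Calabi-Yau duality.
\end{abstract}

\maketitle

\section{Introduction}

Calabi-Yau (CY) algebras are tied to finite dimensional algebras through higher Auslander-Reiten theory. The link is the class of $n$-representation infinite algebras of Herschend, Iyama and Oppermann \cite{HIO}, whose $(n+1)$-preprojective algebras are bimodule $(n+1)$-CY \cite{AIR,Ke,MM}. Hence an operation which preserves this class produces new CY algebras from old ones.

Higher APR tilting is such an operation. Iyama and Oppermann \cite{IO} attached to a suitable simple projective module an $m$-APR tilting module $T$ for each $m\leq n$. For $m=n$, it was shown in \cite[Theorem 2.13]{HIO} that $T$ preserves $n$-representation infiniteness. Mizuno and Yamaura \cite[Theorems 3.1 and 3.5]{MY} established this for all $m$, and showed that tilting is compatible with taking preprojective algebras:
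\[
\xymatrix@C=130pt@R=26pt{
\La \ar[r]^-{\text{tilt by $T$ (Theorem \ref{main1})}} \ar[d]_{\text{preprojective algebra}} & \Ga \ar[d]^{\text{preprojective algebra}}\\
\wh\La \ar[r]_-{\text{tilt by $T\otimes_\La\wh\La$ (Theorem \ref{main2})}} & \wh\Ga
}
\]

The purpose of this paper is to give a simpler proof of these two theorems. Let $F=\nu_n^{-1}$ be the derived inverse $n$-Auslander-Reiten translation. Up to projective summands, $T$ is a syzygy of $FS$ with $S$ projective. Therefore
\[
\Ext^{>0}_\La(T,FY)=0\quad\text{whenever $Y$ and $FY$ are modules.}
\]
Taking $Y=F^{-i-1}D\La$ shows that $F^iT$ is a module. Then taking $Y=F^{i-1}T$ shows that $\Ext_\La^{>0}(T,F^iT)=0$. These two facts say that $\Ga$ is $n$-representation infinite, and by adjunction they also say that $T\otimes_\La\wh\La$ has no self-extensions.

We compare this with earlier work. The dimension shift itself occurs in \cite[Proposition 3.3 and Lemma 3.4]{MY}. There, however, $F^iT$ is shown to be a module by two nested inductions, one along the resolution of $FS$ and one on $i$, through a computation of $\Tor_1$. The lift of $T$ is shown to have no self-extensions by resolving a simple $\wh\La$-module and applying CY duality. Our contribution is to remove all of these steps. The formal passage to $\Ga$ and $\wh\Ga$ is that of \cite{HIO,MY}, and we give it in full.

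More recently, Tomonaga \cite{To} characterized the silting mutations which preserve a bound on the global dimension, and proved that mutation at a projective module whose top has projective dimension less than $n$ preserves $n$-representation infiniteness. This offers a route to Theorem \ref{main1} by $m$ successive mutations, with a hypothesis to be checked over each intermediate algebra. Our argument treats every $m$ in one step, and it also gives this preservation theorem in a few lines (Remark \ref{silting}). Finally, Theorem \ref{main2} has dg counterparts in the Morita invariance of CY completions \cite[Section 4]{Ke} and in the silting correspondence of Hanihara and Iyama \cite{HI}. Neither is used here.

\bigskip
\noindent
\textbf{Notations.}
We work over an algebraically closed field $\Bbbk$, put $D=\Hom_\Bbbk(-,\Bbbk)$ and fix $n\geq1$. Modules are right modules, and $\md\La$ is the category of finitely generated ones. We identify it with the subcategory of $\DD_\La:=\DD^{\mathrm b}(\md\La)$ of complexes with cohomology in degree $0$. A $\Hom$ without subscript is taken in the derived category. We need not assume algebras to be ring-indecomposable; this property is in any case preserved by derived equivalences \cite[Section 9]{Ric}.

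\section{Preliminaries}

This section fixes the definitions and collects known facts. For completeness we include their short proofs, except for the standard results on derived categories and Theorem \ref{CY}.

\subsection{$n$-representation infinite algebras}

Let $\La$ be a finite dimensional algebra of finite global dimension. Then $\nu=-\Lten_\La D\La$ is a Serre functor of $\DD_\La$, that is, an autoequivalence with natural isomorphisms $\Hom(X,Y)\simeq D\Hom(Y,\nu X)$ \cite{H}. We put
\[
F=F_\La:=\nu^{-1}[n]\simeq-\Lten_\La\RHom_\La(D\La,\La)[n],\qquad
\NN_\La:=\{X\in\md\La\mid F^iX\in\md\La\text{ for all }i\geq0\}.
\]

\begin{df}\cite{HIO}
The algebra $\La$ is \emph{$n$-representation infinite} if $\gldim\La\leq n$ and $\La\in\NN_\La$.
\end{df}

Put $I_i:=F^{-i}D\La$ for $i\geq0$. As $\RHom_\La(-,D\La)\simeq D$, every $X\in\DD_\La$ satisfies
\begin{equation}\label{dual}
D\HH^{-j}(F^iX)\simeq\Hom(F^iX,D\La[j])\simeq\Hom(X,I_i[j]).
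\end{equation}
The case $X=\La$ shows that all $I_i$ are modules if $\La$ is $n$-representation infinite \cite[Proposition 2.9]{HIO}.

\subsection{$m$-APR tilting modules}\label{APR}

A module $T$ over an algebra $A$ is \emph{tilting} if
\begin{enumerate}
\item[(T1)] $T$ has a finite resolution by finitely generated projective modules,
\item[(T2)] $\Ext^j_A(T,T)=0$ for $j>0$,
\item[(T3)] $A$ has a finite coresolution by modules in $\add T$.
\end{enumerate}
If $T$ is a tilting $\La$-module and $\Ga=\End_\La(T)$, then $\gldim\Ga<\infty$ and $G:=\RHom_\La(T,-):\DD_\La\to\DD_\Ga$ is a triangle equivalence \cite[Chapter III]{H}, \cite{Ric}. Since Serre functors are unique, we have
\begin{equation}\label{transport}
GT\simeq\Ga\quad\text{and}\quad GF_\La\simeq F_\Ga G.
\end{equation}

Now let $\La$ be $n$-representation infinite and let $S$ be a simple projective $\La$-module. Write $\La=S^{\oplus r}\oplus Q$ with $S\notin\add Q$ (so $r=1$ if $\La$ is basic). Then $\Hom_\La(Q,S)=0$, and $FS$ is a module, usually written $\tau_n^-S$.

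\begin{prop}\label{IOprop}\cite[Section 3]{IO}
The minimal projective resolution of $FS$ has the form
\[
0\to S\xrightarrow{a_0}P_1\xrightarrow{a_1}\cdots\xrightarrow{a_{n-1}}P_n\xrightarrow{a_n}FS\to0
\]
with $P_\ell\in\add Q$. For $0\leq m\leq n$ and $K_m:=\im a_m$, the module $T:=Q\oplus K_m$ is tilting of projective dimension $m$.
\end{prop}

This $T$ is the \emph{$m$-APR tilting module} associated with $S$.

\begin{proof}
Serre duality gives $\Ext_\La^j(FS,Y)\simeq D\Ext_\La^{n-j}(Y,S)$ for $Y\in\md\La$. For simple $Y$, the left side is $\Hom_\La(R_j,Y)$, where $R_j$ is the $j$-th term of the minimal projective resolution of $FS$. Taking $j=n$ gives $R_n\simeq S$. Taking $j<n$ and $Y=S$ gives $R_j\in\add Q$.

Thus $K_m$ has the minimal projective resolution
\begin{equation}\label{res}
0\to S\to P_1\to\cdots\to P_m\to K_m\to0.
\end{equation}
It gives (T1), and the sum of $r$ copies of it with the identity of $Q$ gives (T3). It also shows that $\Ext^m_\La(T,S)\neq0$ and that $\Ext_\La^\ell(T,S)=0$ for $\ell<m$. So $T$ has projective dimension $m$, and for $j>0$ dimension shifting yields $\Ext_\La^j(T,T)\simeq\Ext_\La^{j+n-m}(FS,T)\simeq D\Ext_\La^{m-j}(T,S)=0$.
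\end{proof}

\subsection{$(n+1)$-preprojective algebras}

Let $\La$ be $n$-representation infinite and $E:=\Ext^n_\La(D\La,\La)$. The \emph{$(n+1)$-preprojective algebra} of $\La$ is the graded tensor algebra $\wh\La:=\bigoplus_{i\geq0}E^{\otimes_\La i}$. For a $\La$-module $X$ we put $\wh X:=X\otimes_\La\wh\La$.

As $F\La$ is a module, we have $F\simeq-\Lten_\La E$. As $F^i\La$ is a module, the $i$-th derived tensor power of the bimodule $E$ is $E^{\otimes_\La i}$. Hence $X\Lten_\La\wh\La\simeq\bigoplus_{i\geq0}F^iX$, and so
\begin{equation}\label{flat}
\Tor^\La_{>0}(X,\wh\La)=0\quad\text{and}\quad \wh X\simeq\bigoplus_{i\geq0}F^iX\ \text{ as $\La$-modules}\qquad(X\in\NN_\La).
\end{equation}

For an endofunctor $U$ and an object $X$ of a $\Bbbk$-linear category, the \emph{orbit algebra} is the graded algebra $\Upsilon(U,X):=\bigoplus_{i\geq0}\Hom(X,U^iX)$, where $g\cdot f=U^j(g)\circ f$ for $f$ of degree $j$. It has the following formal properties (cf.\ \cite[Lemmas 3.9 and 3.10]{MY}).

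\begin{lem}\label{orbit}
There are the following isomorphisms of graded algebras.
\begin{enumerate}
\item $\Upsilon(U,X)\simeq\Upsilon(V,GX)$ for any fully faithful $\Bbbk$-linear functor $G$ with $GU\simeq VG$.
\item $\End_{\wh\La}(\wh X)\simeq\Upsilon(F,X)$ for any $X\in\NN_\La$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Iterating $GU\simeq VG$ gives natural isomorphisms $\varphi^i:GU^i\to V^iG$ such that $\varphi^{i+j}_X=V^j(\varphi^i_X)\circ\varphi^j_{U^iX}$. Define a graded bijection by $\Phi(f)=\varphi^j_X\circ G(f)$ in degree $j$. For $g$ of degree $i$, naturality of $\varphi^j$ gives
\[
\Phi(g\cdot f)=V^j(\varphi^i_X)\circ\varphi^j_{U^iX}\circ GU^j(g)\circ G(f)=V^j(\varphi^i_X\circ G(g))\circ\varphi^j_X\circ G(f)=\Phi(g)\cdot\Phi(f).
\]

(2) By adjunction, $\End_{\wh\La}(\wh X)\simeq\bigoplus_{i\geq0}\Hom_\La(X,X\otimes_\La E^{\otimes_\La i})$, and the endomorphism corresponding to $g$ acts on $X\otimes_\La E^{\otimes_\La j}$ as $g\otimes1$. So this algebra is $\Upsilon(-\otimes_\La E,X)$. On $\NN_\La$ we have $-\otimes_\La E\simeq\HH^0F\simeq F$, and we apply (1) to the inclusion $\NN_\La\to\DD_\La$.
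\end{proof}

The next result is needed only for the last sentence of Theorem \ref{main2}.

\begin{thm}\label{CY}\cite{AIR,Ke,MM}, \cite[Theorem 4.35]{HIO}
If $\La$ is $n$-representation infinite, then $A=\wh\La$ is bimodule $(n+1)$-CY of Gorenstein parameter $1$. That is, $A$ has a finite resolution by finitely generated graded projective modules over $A^e=A^{\mathrm{op}}\otimes_\Bbbk A$, and $\RHom_{A^e}(A,A^e)[n+1](-1)\simeq A$ in the derived category of graded $A^e$-modules.
\end{thm}

\section{Main result}

From now on $\La$ is an $n$-representation infinite algebra with a simple projective module $S$. We fix $0\leq m\leq n$ and put
\[
T=Q\oplus K_m\qquad\text{and}\qquad\Ga=\End_\La(T)
\]
as in Subsection \ref{APR}.

\subsection{$m$-APR tilts are $n$-representation infinite}

We begin with the first theorem of Mizuno and Yamaura.

\begin{thm}\label{main1}
The algebra $\Ga$ is $n$-representation infinite.
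\end{thm}

The proof rests on one observation.

\begin{lem}\label{key}
If $Y$ and $FY$ are modules, then $\Ext^j_\La(T,FY)=0$ for all $j>0$.
\end{lem}

\begin{proof}
The modules $Q$ and $S$ are projective, $K_m$ is the $(n-m)$-th syzygy of $FS$, and $F$ is an autoequivalence of $\DD_\La$. Hence
\[
\Ext^j_\La(T,FY)\simeq\Ext_\La^{j+n-m}(FS,FY)\simeq\Ext_\La^{j+n-m}(S,Y)=0.\qedhere
\]
\end{proof}

We apply it twice.

\begin{prop}\label{van}
For all $i\geq0$, the complex $F^iT$ is a module, and $\Hom(T,F^iT[j])=0$ for $j\neq0$.
\end{prop}

\begin{proof}
By \eqref{dual} we have $D\HH^{-j}(F^iT)\simeq\Hom(T,I_i[j])$. This is zero for $j<0$ because $T$ and $I_i$ are modules, and for $j>0$ by Lemma \ref{key} with $Y=I_{i+1}$. So $F^iT$ is a module.

Consequently $\Hom(T,F^iT[j])=0$ for $j<0$. For $j>0$ it is zero by (T2) if $i=0$, and by Lemma \ref{key} with $Y=F^{i-1}T$ if $i\geq1$.
\end{proof}

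\begin{proof}[Proof of Theorem \ref{main1}]
By \eqref{transport} and Proposition \ref{van},
\[
\HH^j(F_\Ga^i\Ga)\simeq\Hom(\Ga,F^i_\Ga\Ga[j])\simeq\Hom(T,F^iT[j])=0\qquad(i\geq0,\ j\neq0).
\]
Thus $\Ga\in\NN_\Ga$, and the case $i=1$ gives $\Ext_\Ga^{>n}(D\Ga,\Ga)=0$. On the other hand, $d=\gldim\Ga$ is finite. Since $\Ext^d_\Ga$ is right exact in both variables, it is nonzero on some pair of an injective and a projective module, so $\Ext^d_\Ga(D\Ga,\Ga)\neq0$. Hence $d\leq n$.
\end{proof}

\subsection{$m$-APR tilting modules lift to higher preprojective algebras}

Their second theorem also follows from Proposition \ref{van}.

\begin{thm}\label{main2}
The following statements hold.
\begin{enumerate}
\item The $\wh\La$-module $\wh T$ is tilting and has projective dimension $m$.
\item There is an isomorphism $\End_{\wh\La}(\wh T)\simeq\wh\Ga$ of graded algebras. In particular, this algebra is bimodule $(n+1)$-CY of Gorenstein parameter $1$.
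\end{enumerate}
\end{thm}

\begin{proof}
(1) Proposition \ref{van} and \eqref{flat} give $\Tor_{>0}^\La(T,\wh\La)=0$. So \eqref{res} stays exact under $-\otimes_\La\wh\La$, which gives (T1) and (T3) for $\wh T$ and bounds its projective dimension by $m$. Computing with the induced projective resolution of $\wh T$, we get
\[
\Ext^j_{\wh\La}(\wh T,Y)\simeq\Ext^j_\La(T,Y)
\]
for every $\wh\La$-module $Y$. For $Y=\wh T$ and $j>0$, the right side is $\bigoplus_{i\geq0}\Ext^j_\La(T,F^iT)=0$, which is (T2). For $j=m$ and $Y=S$, viewed as a $\wh\La$-module through $\wh\La\to\La$, it is nonzero. So the projective dimension is exactly $m$.

(2) We have $T\in\NN_\La$ by Proposition \ref{van}, and $\Ga$ is $n$-representation infinite by Theorem \ref{main1}. Hence Lemma \ref{orbit} and \eqref{transport} give
\[
\End_{\wh\La}(\wh T)\simeq\Upsilon(F_\La,T)\simeq\Upsilon(F_\Ga,\Ga)\simeq\End_{\wh\Ga}(\wh\Ga)\simeq\wh\Ga.
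\]
The last assertion is Theorem \ref{CY} for $\Ga$.
\end{proof}

This completes the proofs. We close with the relation to \cite{To} and an example.

\begin{rem}\label{silting}
Let $M\in\DD_\La$ be \emph{silting}, that is, $\Hom(M,M[j])=0$ for $j>0$ and $M$ generates $\DD_\La$ as a thick subcategory. Suppose that
\begin{equation}\label{interval}
\HH^j(M)=0\quad\text{and}\quad\Hom(M,F\La[j])=0\qquad(j>0).
\end{equation}
In the silting order of \cite{AI} this reads $\La\geq M\geq F\La$. The inequality $M\geq F\La$ is studied for mutations in \cite{To}, and we claim no novelty for it.

Every module $Y$ has a finite projective resolution, so \eqref{interval} gives $\Hom(M,FY[j])=0$ for $j>0$. This is Lemma \ref{key} for $M$. Taking $Y=I_1$ and using \eqref{dual}, we see that $M$ is a module, hence a tilting complex. The proofs of Proposition \ref{van} and Theorem \ref{main1} now apply unchanged, and $\End_\La(M)$ is $n$-representation infinite.

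To recover Tomonaga's theorem, let $\La=P\oplus P'$ with $\add P\cap\add P'=0$, and assume that the top $L$ of $P$ has projective dimension less than $n$. Let $C$ be the cone of a left $(\add P')$-approximation $f$ of $P$. The mutation $M=C\oplus P'$ is silting \cite[Theorem 2.31]{AI}, and only $\Hom(C,F\La[1])=0$ needs checking in \eqref{interval}. Since $\Hom_\La(F\La,L)\simeq D\Ext^n_\La(L,\La)=0$, the projective cover of $F\La$ lies in $\add P'$. So every map $P\to F\La$ factors through $f$, as required.
\end{rem}

\begin{ex}
Let $\La=\End_{\mathbb P^n}(\mathcal O\oplus\cdots\oplus\mathcal O(n))$ be the Beilinson algebra. It is $n$-representation infinite, and under the derived equivalence with $\mathbb P^n$ the functor $F$ becomes $-\otimes\mathcal O(n+1)$ \cite[Section 2]{HIO}. The bundle $\mathcal O$ corresponds to a simple projective module $S$, and the resolution of $FS$ corresponds to the Koszul complex
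\[
0\to\mathcal O\to\mathcal O(1)^{\oplus\binom{n+1}{1}}\to\cdots\to\mathcal O(n)^{\oplus\binom{n+1}{n}}\to\mathcal O(n+1)\to0.
\]
Thus $K_m$ corresponds to $\bigwedge^m\Theta$, where $\Theta$ is the tangent bundle. By Theorems \ref{main1} and \ref{main2}, the algebra $\End_{\mathbb P^n}(\mathcal O(1)\oplus\cdots\oplus\mathcal O(n)\oplus\bigwedge^m\Theta)$ is $n$-representation infinite for $0\leq m\leq n$, and its $(n+1)$-preprojective algebra is derived equivalent to $\wh\La$.
\end{ex}

\begin{thebibliography}{HIO}

\bibitem[AI]{AI} T. Aihara, O. Iyama, \emph{Silting mutation in triangulated categories}, J. Lond. Math. Soc. (2) 85 (2012), 633--668.

\bibitem[AIR]{AIR} C. Amiot, O. Iyama, I. Reiten, \emph{Stable categories of Cohen-Macaulay modules and cluster categories}, Amer. J. Math. 137 (2015), 813--857.

\bibitem[HI]{HI} N. Hanihara, O. Iyama, \emph{Silting correspondences and Calabi-Yau dg algebras}, arXiv:2508.12836.

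\bibitem[H]{H} D. Happel, \emph{Triangulated categories in the representation theory of finite-dimensional algebras}, London Math. Soc. Lecture Note Ser. 119, Cambridge University Press, 1988.

\bibitem[HIO]{HIO} M. Herschend, O. Iyama, S. Oppermann, \emph{$n$-representation infinite algebras}, Adv. Math. 252 (2014), 292--342.

\bibitem[IO]{IO} O. Iyama, S. Oppermann, \emph{$n$-representation-finite algebras and $n$-APR tilting}, Trans. Amer. Math. Soc. 363 (2011), 6575--6614.

\bibitem[Ke]{Ke} B. Keller, \emph{Deformed Calabi-Yau completions}, with an appendix by M. Van den Bergh, J. Reine Angew. Math. 654 (2011), 125--180.

\bibitem[MM]{MM} H. Minamoto, I. Mori, \emph{The structure of AS-Gorenstein algebras}, Adv. Math. 226 (2011), 4061--4095.

\bibitem[MY]{MY} Y. Mizuno, K. Yamaura, \emph{Higher APR tilting preserves $n$-representation infiniteness}, arXiv:1503.08475. Our numbering refers to the version of March 2015.

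\bibitem[Ric]{Ric} J. Rickard, \emph{Morita theory for derived categories}, J. London Math. Soc. (2) 39 (1989), 436--456.

\bibitem[To]{To} R. Tomonaga, \emph{On silting mutations preserving global dimension}, arXiv:2510.26206.

\end{thebibliography}

\end{document}
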